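\documentclass{elsart}

\usepackage{natbib}
\usepackage{amsfonts,amsmath}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Tree Width Theorem for the Existence of the MLE in Hierarchical Log-linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Fienberg, Rinaldo and Sullivant showed that a linear program
of polynomial size decides the existence of the maximum likelihood
estimate (MLE) in a hierarchical log-linear model of bounded tree
width. We give a short proof of their theorem, including its explicit
polyhedral form. One maximization, familiar from dynamic programming,
splits a certificate of nonexistence into nonpositive local pieces,
and each piece must vanish wherever their sum does. The proof uses no
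polyhedral duality and no theorem on consistent margins, and the
algorithm computes no triangulation.
\end{abstract}
\end{frontmatter}

\section{Introduction}

When a log-linear model is fitted to a sparse contingency table, the
likelihood may have no maximum. Some parameters then cannot be
estimated, and the usual degrees of freedom for tests of fit are wrong
\citep[see][]{FR12}. \citet{HAB74} characterized the tables for which
this happens, but his condition has one inequality for each cell, and
the number of cells is exponential in the number of variables.

\citet{EFRS} restated the condition in terms of the marginal cone.
Their main theorem (Theorem~3 and its explicit version, Theorem~8, in
the numbering of the arXiv version) says that for bounded tree width
the condition can be tested in polynomial time, by asking whether a
certain small cone is a linear space. Their proof passes from extreme
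rays to facets, from facets to dual cones, and from dual cones to the
existence of tables with given margins, for which it appeals to
\citet{LAU96}.

The goal of this paper is to prove the same theorem directly. The MLE
fails to exist exactly when the model contains a nonzero function that
is nonpositive and vanishes on the observed cells. We write such a
function as a sum of nonpositive functions of few variables. The rest
follows because a sum of nonpositive numbers is zero only if every
term is zero.

The tools are not new. The splitting is the elimination step of
nonserial dynamic programming \citep{BB72}, which \citet{GKPV03} used
to shorten linear programs. The closest statement to our
Lemma~\ref{lem:split} is Lemma~3 of \citet{GNS07} on positive
polynomials, whose proof uses the same device. Using all small sets of
variables in place of one triangulation is standard for
Sherali--Adams relaxations \citep[see][]{WJ04,BPR15}. Our contribution
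is to show that this one step, applied to coefficient vectors, yields
the whole theorem.

The paper is arranged as follows. Section~\ref{sec:hier} fixes
notation and, for completeness, proves the classical criterion for the
existence of the MLE. Section~\ref{sec:exist} proves the main theorem,
using only the definitions from Section~\ref{sec:hier}.
Section~\ref{sec:compare} compares the proof with other arguments.

\section{Log-linear models and the MLE}\label{sec:hier}

In this section, we describe hierarchical models by their coefficient
vectors and introduce the cone that governs the existence of the MLE.

Consider $K$ variables, the $j$th with levels
$[d_j]=\{1,\ldots,d_j\}$, and let $D=\max_j d_j$. For
$E\subseteq[K]$ put $d_E=\prod_{j\in E}[d_j]$, so that $d_\emptyset$
is a single point. The \emph{cells} are the elements of $d=d_{[K]}$,
and $i_E$ is the restriction of the cell $i$ to $E$. For
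$\bx\in\mathbb{R}^d$, the margin $\bx_E$ is given by
$\bx_E(a)=\sum_{i:\,i_E=a}\bx(i)$. The data form a nonzero table
$\nn\in\mathbb{R}^d$ of nonnegative integers, and we call $i$
\emph{observed} if $\nn(i)>0$.

A \emph{coefficient vector} $\bc$ has one block
$\bc^E\in\mathbb{R}^{d_E}$ for each $E\subseteq[K]$. It defines the
function
\[
f_\bc(i)=\sum_{E}\bc^E(i_E),\qquad i\in d .
\]
For a simplicial complex $\Delta$ with vertices in $[K]$, let
$V_\Delta$ be the space of those $\bc$ with $\bc^E=\mathbf{0}$ for all
$E\notin\Delta$. The empty set is always a face, and we identify a set
$B\subseteq[K]$ with the simplex of all its subsets.

The hierarchical model of $\Delta$ requires the logarithm $\mu$ of the
mean table to lie in $\mathcal{M}_\Delta=\{f_\bc\mid\bc\in
V_\Delta\}$. Let $A_\Delta$ be the matrix of the map
$\bx\mapsto(\bx_E)_{E\in\Delta}$. Its columns generate the
\emph{marginal cone} $P_\Delta\subseteq V_\Delta$, which contains the
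observed margins $\ttt=A_\Delta\nn$. For $\bc\in V_\Delta$ we have
$\bc^TA_\Delta=f_\bc^T$ and $\bc^T\ttt=\nn^Tf_\bc$. Hence the linear
functionals whose maximum over $P_\Delta$ is attained at $\ttt$ form
the cone
\begin{equation}\label{eqn:lin}
\begin{split}
F^\Delta_\nn
&=\{\bc\in V_\Delta\mid \bc^TA_\Delta\le\mathbf{0},\ \bc^T\ttt=0\}\\
&=\{\bc\in V_\Delta\mid f_\bc\le0,\ f_\bc(i)=0
\text{ for all observed } i\}.
\end{split}
\end{equation}
This cone contains $\{\bc\in V_\Delta\mid f_\bc=0\}$, which is the
orthogonal complement of the linear hull of $P_\Delta$. We call
$F^\Delta_\nn$ \emph{trivial} if it equals that subspace.

Under Poisson sampling, the MLE is a maximizer over
$\mathcal{M}_\Delta$ of
\[
\ell(\mu)=\sum_{i\in d}\bigl(\nn(i)\mu(i)-e^{\mu(i)}\bigr).
\]
Under product multinomial sampling, a positive margin $\nn_R$ with
$R\in\Delta$ is fixed by design, and $\ell$ is maximized subject to
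$(e^\mu)_R=\nn_R$. Multinomial sampling is the case $R=\emptyset$. The
following criterion is a form of the theorem of \citet{HAB74}; see
also \citet{FR12} and \citet{BBS22}.

\begin{thm}\label{thm:hab}
For each of these sampling schemes, the MLE exists if and only if
$F^\Delta_\nn$ is trivial.
\end{thm}
\begin{pf}
Among the functions of $i_R$ that can be added to $\mu$, the one that
maximizes $\ell$ is $\log\bigl(\nn_R/(e^\mu)_R\bigr)$, and adding it
enforces the sampling constraint. So it suffices to treat Poisson
sampling.

If $\bc\in F^\Delta_\nn$ and $f_\bc\ne0$, then
$\ell(\mu+f_\bc)>\ell(\mu)$ for every $\mu$, and there is no
maximizer. Conversely, if there is no maximizer, the closed set
$L=\{\mu\in\mathcal{M}_\Delta\mid\ell(\mu)\ge\ell(\mathbf{0})\}$ is
unbounded. Every summand of $\ell$ is bounded above, so on $L$ every
summand is also bounded below. Thus on $L$ each $\mu(i)$ is bounded
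above, and it is bounded below if $i$ is observed. A limit point of
$\mu/\|\mu\|$, as $\|\mu\|\to\infty$ in $L$, is therefore a nonzero,
nonpositive element of $\mathcal{M}_\Delta$ that vanishes on the
observed cells. \qed
\end{pf}

\begin{cor}\label{cor:relint}
The MLE exists exactly when $\ttt$ is a relative interior point of
$P_\Delta$.
\end{cor}
\begin{pf}
A point of a convex set is relatively interior if and only if every
linear functional maximized there is constant on the set
\citep[Corollary~11.6.2]{ROC70}. For $\ttt\in P_\Delta$, this says that
$F^\Delta_\nn$ is trivial. \qed
\end{pf}

\section{Deciding the existence of the MLE}\label{sec:exist}

In this section, we prove the main theorem of \citet{EFRS}. We state
its algorithmic form first. The table may be given as a list of its
observed cells and their counts, so the input can be far smaller than
$d$.

\begin{thm}\label{thm:treewidth}
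Fix $w$. For complexes $\Delta$ of tree width at most $w$, the
triviality of $F^\Delta_\nn$ can be decided in time polynomial in $K$,
$D$ and the bit size of $\nn$. The same holds with the margins $\ttt$
as input in place of $\nn$.
\end{thm}

We recall the notions involved.

\begin{defn}
The \emph{decomposable} complexes are generated by two rules. A
simplex is decomposable. If $\Gamma'$ and $\Gamma''$ are decomposable,
and the set $S$ of their common vertices is a face of both, then
$\Gamma'\cup\Gamma''$ is decomposable.

The \emph{tree width} of $\Delta$ is the least $w$ such that $\Delta$
lies in a decomposable complex $\Gamma$ whose faces have at most $w+1$
elements. Such a $\Gamma$ is a \emph{chordal triangulation} of
$\Delta$.
\end{defn}

The proof needs one lemma, which does not involve the data.

\begin{lem}\label{lem:split}
Let $\Gamma$ be decomposable, and let $\bc\in V_\Gamma$ satisfy
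$f_\bc\le0$. Then $\bc$ is a sum of vectors $\mathbf{b}$, each of which
satisfies $f_{\mathbf{b}}\le0$ and lies in $V_B$ for some face $B$ of
$\Gamma$.
\end{lem}
\begin{pf}
We use induction on the construction of $\Gamma$. For a simplex there
is nothing to prove. Otherwise, take $\Gamma'$, $\Gamma''$ and $S$ as
in the definition, and write $\bc=\bc'+\bc''$ with $\bc'\in
V_{\Gamma'}$ and $\bc''\in V_{\Gamma''}$. Let $\bu$ have the block
\[
\bu^S(a)=\max\{f_{\bc''}(k)\mid k\in d,\ k_S=a\}
\]
and all other blocks zero. Since $S$ is a face of both complexes,
\[
\bc=(\bc'+\bu)+(\bc''-\bu),\qquad
\bc'+\bu\in V_{\Gamma'},\quad \bc''-\bu\in V_{\Gamma''}.
\]
By the choice of $\bu$, we have $f_{\bc''-\bu}\le0$. Given a cell $i$,
choose $k$ attaining the maximum for $a=i_S$. The function $f_{\bc''}$
does not depend on the vertices of $\Gamma'$ outside $S$, so we may
take $k$ to agree with $i$ on all vertices of $\Gamma'$. Then
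\[
f_{\bc'+\bu}(i)=f_{\bc'}(k)+f_{\bc''}(k)=f_\bc(k)\le0 .
\]
Now apply the induction hypothesis to $\bc'+\bu$ and $\bc''-\bu$. \qed
\end{pf}

For a simplex $B$, the cone $F^B_\nn$ depends only on the margin
$\nn_B$. It is cut out of $V_B$ by
\begin{equation}\label{eqn:local}
\sum_{E\subseteq B}\bc^E(a_E)\le0\quad(a\in d_B),\qquad
\sum_{E\subseteq B}\nn_E^T\bc^E=0 .
\end{equation}
The explicit form of the theorem combines these small cones.
Theorem~8 of \citet{EFRS} is the case in which $B_1,\ldots,B_s$ are
exactly the facets of a chordal triangulation.

\begin{thm}\label{thm:prog}
Let $B_1,\ldots,B_s$ be distinct subsets of $[K]$ that include the
facets of some decomposable complex $\Gamma\supseteq\Delta$, and let
\begin{equation}\label{eqn:big}
Q=\Bigl\{(\bc_1,\ldots,\bc_s)\in F^{B_1}_\nn\times\cdots\times
F^{B_s}_\nn\Bigm|\sum_{r}\bc_r^E=\mathbf{0}\text{ for all }
E\notin\Delta\Bigr\}.
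\end{equation}
The following are equivalent:
\begin{enumerate}
\item[(a)] $F^\Delta_\nn$ is trivial;
\item[(b)] $f_{\bc_1}=\cdots=f_{\bc_s}=0$ for every point of $Q$;
\item[(c)] $Q$ is a linear space.
\end{enumerate}
If every $B_r$ has at most $w+1$ elements, with $w$ fixed, then the
ambient dimension of $Q$ and the size of its description are
polynomial in $K$, $D$ and the bit size of $\nn$.
\end{thm}
\begin{pf}
If $\bc=\sum_r\bc_r$ and every $f_{\bc_r}$ is nonpositive, then at each
cell $i$
\begin{equation}\label{eqn:zero}
f_\bc(i)=0\quad\Longleftrightarrow\quad
f_{\bc_1}(i)=\cdots=f_{\bc_s}(i)=0 .
\end{equation}
By (\ref{eqn:lin}), summation maps $Q$ into $F^\Delta_\nn$. It is
onto. Indeed, given $\bc\in F^\Delta_\nn\subseteq V_\Gamma$, collect
the terms from Lemma~\ref{lem:split} to write $\bc=\sum_r\bc_r$ with
$\bc_r\in V_{B_r}$ and $f_{\bc_r}\le0$. Then (\ref{eqn:zero}) at the
observed cells gives $(\bc_1,\ldots,\bc_s)\in Q$.

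Now (\ref{eqn:zero}) at all cells shows that (a) and (b) are
equivalent. The negative of a point of $Q$ lies in $Q$ exactly when all
its functions $f_{\bc_r}$ are zero. As $Q$ is a convex cone, (b) and
(c) are equivalent.

Finally, $s\le(K+1)^{w+1}$ and
$\dim V_{B_r}=\prod_{j\in B_r}(d_j+1)\le(D+1)^{w+1}$. So $Q$ has at
most $s(D+1)^{w+1}$ coordinates. It is described by the at most
$s(D^{w+1}+1)$ constraints (\ref{eqn:local}) and by the equations in
(\ref{eqn:big}), in which each coordinate occurs at most once. Every
coefficient is $0$, $1$ or an entry of a margin of $\nn$. \qed
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{thm:treewidth}.}
Let $B_1,\ldots,B_s$ be \emph{all} subsets of $[K]$ with at most $w+1$
elements. They include the facets of a chordal triangulation, which we
need not find. By Theorem~\ref{thm:prog}, the cone $F^\Delta_\nn$ is
nontrivial exactly when some point of $Q$ satisfies one of the
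inequalities (\ref{eqn:local}) strictly. Append to the description of
$Q$ the equation saying that the left sides of all these inequalities
sum to $-1$. By scaling, the resulting system is feasible exactly when
$F^\Delta_\nn$ is nontrivial. It can be written down in polynomial
time, and the feasibility of a rational system of linear inequalities
is decidable in polynomial time \citep[Chapter~13]{SCH98}.

The data enter only through the $s$ equations $\nn^Tf_{\bc_r}=0$. Given
the other constraints, their left sides are nonpositive, so they may be
replaced by their sum, $(\sum_r\bc_r)^T\ttt=0$. Hence $\ttt$ suffices
as input. \qed
\end{pf*}

\begin{rem}
\citet{EFRS} introduce $F^\Delta_\nn$ through the functionals maximized
at $\ttt$, as in (\ref{eqn:lin}), but display it as
$\{\bc\mid\bc^TA_\Delta\le(\bc^T\ttt)\mathbf{1}^T\}$. Let $\mathbf{e}$
have $\mathbf{e}^\emptyset=1$ and all other blocks zero. The displayed
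set contains $\mathbf{e}$, so it is never literally trivial. It has to
be read with $\nn$ scaled to total $1$ and modulo constants. After that
scaling, subtracting $(\bc^T\ttt)\mathbf{e}$ from $\bc$ shows that it
equals $F^\Delta_\nn\oplus\mathbb{R}\mathbf{e}$. Likewise $Q$ becomes
$Q\oplus(\mathbb{R}\mathbf{e})^s$, which is linear exactly when $Q$ is.
Thus Theorems~\ref{thm:treewidth} and~\ref{thm:prog} cover this reading
too.
\end{rem}

\begin{exmp}[Binary $5$-cycle]
Take five binary variables, with $\Delta=[12][23][34][45][15]$ and
$\Gamma=[123][134][145]$. Let $\delta_{jk}$ be the coefficient vector
whose only nonzero block, at $\{j,k\}$, is the indicator of
$i_j\ne i_k$. Put
\[
\bc=\delta_{15}-\delta_{12}-\delta_{23}-\delta_{34}-\delta_{45}.
\]
If the string $i_1\cdots i_5$ changes level $m$ times, then
$f_\bc(i)=(m\bmod2)-m$. So $f_\bc\le0$, with equality at the ten cells
where $m\le1$. If these are the observed cells, then all two-way
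margins are positive, and yet the MLE does not exist.

In Lemma~\ref{lem:split}, take $S=\{1,3\}$ and
$\bc''=-\delta_{12}-\delta_{23}$. The maximum is $\bu=-\delta_{13}$. A
second step, with $S=\{1,4\}$ and $\bc''=-\delta_{13}-\delta_{34}$,
gives $\bu=-\delta_{14}$. The result is
\[
\bc=(\delta_{13}-\delta_{12}-\delta_{23})
+(\delta_{14}-\delta_{13}-\delta_{34})
+(\delta_{15}-\delta_{14}-\delta_{45}).
\]
The three pieces are triangle inequalities. Together they form a point
of $Q$ whose negative is not in $Q$.
\end{exmp}

\section{Comparison with other arguments}\label{sec:compare}

In this section, we record which steps of the earlier arguments have
been removed. The proof of \citet{EFRS} is the only published proof of
Theorem~\ref{thm:prog} that we know. Its lemma on reducible models is
quoted, in the language of facial sets, by \citet{WRM19}. That lemma
rests on the correspondence between extreme rays and facets, on duality
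of cones, and on the consistency theorem for decomposable models. The
maximum in Lemma~\ref{lem:split} replaces all three.

The argument above also settles two points that the original proof
leaves implicit. That proof shows that $Q$ maps onto $F^\Delta_\nn$,
which by itself gives only the implication from (c) to (a), since a
half-plane can map onto a line. The converse comes from
(\ref{eqn:zero}). The original algorithm also needs a triangulation to
be found, and allowing extra sets $B_r$ removes this task.

General results on tree width suggest other routes. One can describe
$P_\Delta$ by locally consistent tables, as in \citet{WJ04}. This needs
a junction tree and the construction of a global table from local ones,
and then a duality argument to return to $F^\Delta_\nn$ and $Q$.
Alternatively, one can compute an elimination order and either apply
the reformulation of \citet{GKPV03} to (\ref{eqn:lin}), or use dynamic
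programming as a separation oracle for the ellipsoid method. These two
routes give polynomial algorithms, but the statement about $Q$ then
needs a further argument. The proof in Section~\ref{sec:exist} obtains
both forms of the theorem from the recursive definition of a
decomposable complex.

\section{Summary}

The tree width theorem of \citet{EFRS} follows from two elementary
facts. A nonpositive function in a decomposable model is a sum of
nonpositive functions on the facets, and each of these vanishes
wherever the sum does. The polyhedral form of the theorem needs nothing
else. The algorithmic form needs in addition only that linear
programming takes polynomial time, and it can be run from the
sufficient statistics alone.

\begin{thebibliography}{99}

\bibitem[Bertel\`e and Brioschi(1972)]{BB72}
Bertel\`e, U., Brioschi, F., 1972. Nonserial Dynamic Programming.
Academic Press, New York.

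\bibitem[Bogdan et~al.(2022)]{BBS22}
Bogdan, K., Bosy, M., Skalski, T., 2022. Maximum likelihood estimation
for discrete exponential families and random graphs. ALEA Lat. Am. J.
Probab. Math. Stat. 19. arXiv:1911.13143.

\bibitem[Braun et~al.(2015)]{BPR15}
Braun, G., Pokutta, S., Roy, A., 2015. Strong reductions for extended
formulations. arXiv:1512.04932.

\bibitem[Eriksson et~al.(2006)]{EFRS}
Eriksson, N., Fienberg, S.~E., Rinaldo, A., Sullivant, S., 2006.
Polyhedral conditions for the nonexistence of the MLE for hierarchical
log-linear models. J. Symbolic Comput. 41, 222--233.
arXiv:math/0405044.

\bibitem[Fienberg and Rinaldo(2012)]{FR12}
Fienberg, S.~E., Rinaldo, A., 2012. Maximum likelihood estimation in
log-linear models. Ann. Statist. 40, 996--1023.

\bibitem[Grimm et~al.(2007)]{GNS07}
Grimm, D., Netzer, T., Schweighofer, M., 2007. A note on the
representation of positive polynomials with structured sparsity. Arch.
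Math. 89, 399--403. arXiv:math/0611498.

\bibitem[Guestrin et~al.(2003)]{GKPV03}
Guestrin, C., Koller, D., Parr, R., Venkataraman, S., 2003. Efficient
solution algorithms for factored MDPs. J. Artificial Intelligence Res.
19, 399--468.

\bibitem[Haberman(1974)]{HAB74}
Haberman, S.~J., 1974. The Analysis of Frequency Data. University of
Chicago Press, Chicago.

\bibitem[Lauritzen(1996)]{LAU96}
Lauritzen, S.~L., 1996. Graphical Models. Oxford University Press,
Oxford.

\bibitem[Rockafellar(1970)]{ROC70}
Rockafellar, R.~T., 1970. Convex Analysis. Princeton University Press,
Princeton.

\bibitem[Schrijver(1998)]{SCH98}
Schrijver, A., 1998. Theory of Linear and Integer Programming. Wiley,
Chichester.

\bibitem[Wainwright and Jordan(2004)]{WJ04}
Wainwright, M.~J., Jordan, M.~I., 2004. Treewidth-based conditions for
exactness of the Sherali--Adams and Lasserre relaxations. Technical
Report 671, Department of Statistics, University of California,
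Berkeley.

\bibitem[Wang et~al.(2019)]{WRM19}
Wang, N., Rauh, J., Massam, H., 2019. Approximating faces of marginal
polytopes in discrete hierarchical models. Ann. Statist. 47,
1203--1233. arXiv:1603.04843.

\end{thebibliography}

\end{document}
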